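\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[The membership problem is elementary recursive]{The membership problem for $3$-manifold groups is elementary recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Membership Problem for the fundamental group of any compact 3-manifold in doubly exponential space, and for that of a finite-volume hyperbolic 3-manifold in polynomial space. The subgroup is part of the input.
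\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a group with a finite generating set $A$. The Membership Problem asks, given words $w_1,\dots,w_k$ and $z$ in $A$, whether $z$ lies in the subgroup $\langle w_1,\dots,w_k\rangle$. There are two things one wants to know about it:
\begin{enumerate}
\item whether an algorithm exists;
\item how much work an algorithm has to do.
\end{enumerate}
For free groups, Stallings folding \cite{St83} answers both questions. For 3-manifold groups, Friedl and Wilton \cite{FW16} answered the first. This paper is about the second.

The algorithm of \cite{FW16} comes with no estimate. In a hyperbolic piece of the manifold it runs unbounded searches. Their termination rests on the Tameness Theorem of Agol \cite{Ag04} and Calegari--Gabai \cite{CG06} and on Canary's Covering Theorem \cite{Ca96}. Together these say that a finitely generated subgroup is either geometrically finite or a virtual fibre. They do not say how large the convex core can be in terms of the generators, nor how large the index can be when it is finite. The algorithm of Kharlampovich--Miasnikov--Weil \cite{KMW17} for quasiconvex subgroups does not supply such a bound either.

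The closest earlier work is the structure theorem of Biringer--Souto \cite{BS17} for thick hyperbolic 3-manifolds of bounded rank, which Biringer \cite{Bi24} applied to subgroups. Its constants come from compactness arguments and are not explicit. We know of no explicit complexity bound for the Membership Problem in the literature, even for closed hyperbolic manifolds. We prove one for every compact 3-manifold.

\begin{theorem}\label{mainthm}
Let $\pi$ be the fundamental group of a compact 3-manifold and let $A$ be a finite generating set. There exist a polynomial $p$ and an algorithm which takes as input words $w_1,\dots,w_k,z$ in $A$ of total length $n$, and which decides whether $z\in\langle w_1,\dots,w_k\rangle$ in space $2^{2^{p(n)}}$. If the manifold is hyperbolic, then space $p(n)$ suffices.
\end{theorem}

In particular the running time is at most triply exponential in general, and singly exponential for hyperbolic manifolds, including hyperbolic knot complements. The proof has four ingredients.
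\begin{enumerate}
\item Shrinkwrapping, due to Calegari--Gabai \cite{CG06}, in the polyhedral form of Soma \cite{So06} and Bowditch \cite{Bo10}. We use it to sweep out convex cores by surfaces of small area.
\item The observation that a surface which misses the generators determines everything that lies beyond it. This gives an effective form of the dichotomy above, Theorem \ref{thm:effective}.
\item Certificates of non-membership which can be checked one slice of the sweepout at a time.
\item A folding procedure for graphs of groups, after Kapovich--Weidmann--Miasnikov \cite{KWM05} and Kambites--Silva--Steinberg \cite{KSS07}, in which we keep track of sizes.
\end{enumerate}

Section \ref{section:statement} fixes notation and states Theorem \ref{thm:effective}. Section \ref{section:prelim} contains the geometric tools, and Section \ref{section:subgroups} proves Theorem \ref{thm:effective}. We prove Theorem \ref{mainthm} in Section \ref{section:membership} and close with some questions in Section \ref{section:questions}.

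\subsection*{Conventions.} We call a compact 3-manifold hyperbolic if it is orientable and its interior has a complete hyperbolic metric of finite volume. The letter $c$ denotes a positive constant which may change from line to line. It depends only on the manifold and on choices made once and for all, never on the subgroup. We always assume $2\le k\le n$.

\section{The statement of the effective dichotomy}\label{section:statement}

Let $M=G\backslash\HH^3$ be orientable and of finite volume. We remove disjoint open horospherical cusp neighbourhoods to get a compact manifold $M_0$. We fix a smooth simplicial triangulation of $M_0$, a base vertex, and edge loops representing a finite generating set of $G$. Word length is denoted by $|\cdot|$.

Given a subgroup $H\subset G$ we write $N=H\backslash\HH^3$. We denote by $N_0\subset N$ the preimage of $M_0$, with the lifted triangulation, and by $C\subset N$ the convex core. The \emph{cell} of a vertex of $N_0$ is its star in the barycentric subdivision.

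\begin{theorem}\label{thm:effective}
Suppose that $H$ is generated by $k$ elements of total length at most $n$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\vol(C\cap N_0)\le nk^{ck}$;
\item[(b)] there exist a subgroup $G_1\subset G$ of index at most $k^{ck}$ and an epimorphism $\chi\colon G_1\to\Z$ such that $\ker\chi=H\cap G_1$ and $|\chi(g)|\le ck|g|$ for all $g\in G_1$.
\end{enumerate}
In particular, if $H$ has finite index, then $[G:H]\le nk^{ck}$.
\end{theorem}

In case (b) the group $H$ is a virtual fibre. The cyclic covers of a fibred manifold show that the linear dependence on $n$ cannot be improved.

\section{Preliminary results}\label{section:prelim}

\subsection{Sets of finite perimeter}

We write $\Per(E)$ for the perimeter of a measurable set $E\subset N$. Inclusions between such sets are understood up to null sets. We use the following standard facts, for which see \cite{Ma12}.
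\begin{enumerate}
\item Perimeter is lower semicontinuous, and the compactness theorem and the relative isoperimetric inequality hold.
\item Perimeter is submodular:
\begin{equation}\label{eq:sub}
\Per(E\cup F)+\Per(E\cap F)\le\Per(E)+\Per(F).
\end{equation}
\item Let $f$ be smooth and bounded. A set which locally minimizes $\Per(F)-\int_Ff$ has smooth boundary of mean curvature $f$ and satisfies density estimates. Limits of local minimizers are local minimizers.
\end{enumerate}
Our sign convention is that a round ball has positive mean curvature.

\subsection{Shrinkwrapping}

A compact geodesic polyhedron is \emph{balanced} if at none of its points does its set of directions lie in an open hemisphere. The next lemma adapts the construction of \cite{So06,Bo10} to manifolds with boundary.

\begin{lemma}\label{lem:cat}
Let $U$ be a complete 3-manifold of curvature $-1$ with smooth boundary of non-negative mean curvature. Let $Z\subset\operatorname{int}U$ be a balanced polyhedron, possibly empty, and let $V$ be a component of $U\setminus Z$. Then there exist a CAT$(-1)$ space $X$, a group $\Pi$ of isometries of $X$, and a $\Pi$-invariant 1-Lipschitz map $X\to U\setminus\operatorname{int}Z$ which over $V$ is a regular covering with group $\Pi$.
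\end{lemma}

\begin{proof}
We give the metric completion of $V$ an orbispace structure. Near a point of $Z$, each local component of $V$ is a hyperbolic cone on a component $\Omega$ of $S^2\setminus\ell$, where $\ell$ is the link of $Z$. Let $\wh\Omega$ be the completion of the universal cover of $\Omega$. As a chart we take the cone on $\wh\Omega$ with the action of $\pi_1\Omega$. A complete orbispace of curvature at most $-1$ is the quotient of a CAT$(-1)$ space \cite[III.$\mathcal G$.2.15]{BH99}. So it suffices to check the curvature bound locally.

By Alexander--Berg--Bishop \cite{ABB93}, a Riemannian manifold with boundary has curvature at most $-1$ if this bound holds in the interior, and also for those tangent planes of the boundary which are concave in every direction. Our hypothesis excludes such planes.

It remains to show that $\wh\Omega$ is CAT$(1)$. It is a locally CAT$(1)$ spherical complex with finitely many shapes. If it is not CAT$(1)$, then it contains a simple closed geodesic $\gamma$ of length less than $2\pi$ \cite[II.5.4]{BH99}. This curve bounds a disc $\Delta$ whose interior lies in the universal cover of $\Omega$, and all of whose boundary angles are at least $\pi$.

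The image of $\gamma$ in $S^2$ lies in an open hemisphere $h$. The image of $\Delta$ does not. Indeed, every point of $\Delta$ is interior to a geodesic segment in $\Delta$, so the distance from the centre of $h$ could not attain a maximum. Hence the image of $\Delta$ meets $S^2\setminus h$. It does so in a relatively open and closed set, so $S^2\setminus h\subset\Omega$. Thus $\ell\subset h$, a contradiction.
\end{proof}

We need two more definitions.
\begin{enumerate}
\item A \emph{barrier} is a closed subset $U\subset N$ which is a 3-manifold with compact smooth boundary of non-negative mean curvature, and which is the union of a compact set and finitely many rank-two cusps.
\item A \emph{straight complex} is a finite $\Delta$-complex $Z$ with one vertex, together with a map to $N$ which is straight on each simplex, such that the directions of the edges at the vertex do not lie in an open hemisphere. We write $|Z|$ for the image.
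\end{enumerate}

\begin{lemma}\label{lem:wrap}
Let $Z$ be a straight complex whose fundamental group is generated by $m$ elements, and let $U$ be a barrier with $|Z|\subset\operatorname{int}U$. Then there exists a bounded set $E$ with $|Z|\subset E\subset U$ and $\Per(E)\le4\pi m$.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected. It is aspherical by Lemma \ref{lem:cat}, hence irreducible. Let $\wh U$ be the cover of $U$ corresponding to the image of $\pi_1Z$, and let $\wh Z$ be the image of the lift of $Z$. Each point of $\wh Z$ is either the vertex or interior to a geodesic segment in $\wh Z$. So $\wh Z$ is balanced.

We now use Simon's Conjecture, which follows from the Tameness Theorem \cite[Section 9]{Ca10}. It says that if a cover of a compact orientable irreducible 3-manifold has finitely generated fundamental group, then its interior is the interior of a compact manifold. Hence $\wh Z$ lies in the interior of a compact submanifold $Q\subset\wh U$ with $\pi_1Q\cong\pi_1\wh U$. The genera of the components of $\partial Q$ add up to at most $b_1(Q)\le m$.

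We apply Lemma \ref{lem:cat} to $\wh U$ and $\wh Z$. Spheres in $\partial Q$ contract in $X$. A component of genus $g\ge1$ has a one-vertex triangulation with $4g-2$ triangles. We lift it equivariantly to $X$ and replace the edges by geodesics. We fill each triangle by a 1-Lipschitz image of its comparison triangle \cite{Re68}, which has area at most $\pi$. The geodesic homotopy descends to $\wh U$.

Thus $\partial Q$ is homotopic, by a Lipschitz homotopy missing $\operatorname{int}\wh Z$, to a cycle of area at most $4\pi m$. We add the track of this homotopy to $Q$. The multiplicity of the resulting 3-chain is a compactly supported integer-valued function $u$. It equals $1$ on $\operatorname{int}\wh Z$, and its total variation, including along $\partial\wh U$, is at most $4\pi m$. Let $u'$ be the function on $N$ obtained by summing $|u|$ over the fibres. By the coarea formula, $E=\{u'\ge1\}$ has the required properties.
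\end{proof}

\subsection{Finding barriers}

\begin{lemma}\label{lem:barrier}
Let $E\subset N$ be a bounded set of finite perimeter which contains a neighbourhood of a compact set $Z$. Then there exist sets $F_0\subset F_1\subset\cdots$ with
\[ F_0\subset E,\qquad \Per(F_j)\le\Per(E),\qquad \vol(F_{j+1}\setminus F_j)\le1,\]
whose union $U$ either has infinite volume or is a barrier with $Z\subset\operatorname{int}U$.
\end{lemma}

\begin{proof}
We cover $Z$ by the interiors of finitely many closed embedded balls $b$ in the interior of $E$. The divergence theorem gives a constant $\kappa$ such that $\Per(b)-\Per(F\cap b)\le\kappa\vol(b\setminus F)$ for all $F$. We choose a smooth $f\ge0$, supported in $E$, with $f>\kappa$ on these balls, and we put
\[ J(F)=\Per(F)-\int_Ff.\]
Let $F_0$ minimize $J$ among the subsets of $E$. By (\ref{eq:sub}) it contains the balls $b$.

Let $W_0,W_1,\dots$ be a list of the following sets, each repeated infinitely often: a countable dense family of embedded balls of volume at most $1$, and a neighbourhood of volume at most $1$ of each rank-two cusp. Let $F_{j+1}$ minimize $J$ among the sets between $F_j$ and $F_j\cup W_j$. Then $J(F_j)\le J(E)$, and therefore $\Per(F_j)\le\Per(E)$. We claim that
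\begin{equation}\label{eq:inner}
J(F\cup F_j)\le J(F)\quad\text{for all }F.
\end{equation}
By (\ref{eq:sub}) it suffices to show that $F_j$ minimizes $J$ among its own subsets. This holds for $j=0$. If $F\subset F_{j+1}$, then by induction $J(F)\ge J(F\cup F_j)\ge J(F_{j+1})$. This proves the claim.

The same two inequalities show that $F_{j+1}$ minimizes $J$ among all sets which agree with it outside $W_j$. So $U$ is a local minimizer, and it has smooth boundary of mean curvature $f\ge0$. By (\ref{eq:inner}) and semicontinuity, $U$ also minimizes $J$ among its own subsets.

Now suppose that $U$ has finite volume. By the density estimates, its intersection with any bounded neighbourhood of $N_0$ is compact. Every component of $U$ meets the support of $f$, since otherwise we could remove it. So $U$ meets only finitely many components of $N\setminus N_0$. We write such a component as $\Sigma\times(0,\infty)$, where $\Sigma$ is a flat plane, annulus or torus, and we work beyond the support of $f$.

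The cross-sections of $U$ lie in a fixed compact subset of $\Sigma$. Otherwise we could cut off a part of $U$ along a vertical totally geodesic wall, which strictly decreases perimeter. Let $m(s)$ be the area of the cross-section at depth $s$. If $\Sigma$ is a torus, we replace it by the area of the complement whenever that is smaller. Let $a(s)$ be the area of $\partial U$ beyond depth $s$.

We compare $U$ with the set obtained by removing everything beyond depth $s$, and in the torus case also with the set obtained by adding it. This gives $a(s)\le m(s)$ for almost all large $s$. The coarea formula and the isoperimetric inequality on $\Sigma$ give
\[ -a'(s)\ge\epsilon\sqrt{m(s)}\ge\epsilon\sqrt{a(s)},\]
with $\epsilon>0$ independent of $s$. So $a(s)=0$ for large $s$. Beyond that depth, $U$ is empty or is a whole rank-two cusp.
\end{proof}

\section{Subgroups of fundamental groups of hyperbolic 3-manifolds}\label{section:subgroups}

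Throughout this section $H$ is generated by $k$ elements. We let $\Gamma$ be a connected subgraph of the 1-skeleton of $N_0$, with at most $cn$ edges, such that $\pi_1\Gamma\to H$ is onto.

\subsection{Sweeping out the convex core}

\begin{proposition}\label{prop:sweep}
There exists an increasing sequence of subsets of $N$, starting with the empty set, with the following properties. Each set has perimeter at most $16\pi(k+3)$. Consecutive sets differ by volume at most $3$. The union contains $C$ or has infinite volume.
\end{proposition}

\begin{proof}
We may assume that $C$ has non-empty interior. Let $h_i$ be the non-trivial generators and let $x\in\HH^3$ minimize $\sum_id(x,h_ix)$. The unit vectors at $x$ pointing to the points $h_i^{\pm1}x$ add up to zero. So the corresponding geodesic loops form a straight complex. We add three further geodesic loops so that the directions span the tangent space, and we call the result $Z_0$.

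We build straight complexes $Z_0\subset Z_1\subset\cdots$. Each is obtained from the previous one by attaching one simplex along a spanning tree of its edges, which does not change the fundamental group. The image of each new simplex will be a segment or a non-degenerate tetrahedron.

Suppose that $[a,b]$ and $[b,b']$ are lifts of existing edges, with $a\ne b'$. If the three points are collinear, we attach a degenerate triangle along these edges. Otherwise we attach a tetrahedron along these edges and an edge of $Z_0$ at $b$ which leaves their plane. In both cases $[a,b']$ becomes an edge. In this way we obtain every segment between points of $Hx$, and then every non-degenerate tetrahedron with vertices in $Hx$. We may therefore arrange that $\bigcup|Z_t|$ contains $C$, up to a null set.

Put $\alpha=4\pi(k+3)$. Starting from $E_0=\emptyset$, we construct increasing bounded sets $E_t\supset|Z_t|$ with $\Per(E_t)\le\alpha$ and
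\begin{equation}\label{eq:tight}
\Per(E_t\cup E)\le\Per(E)\quad\text{whenever }E\supset|Z_t|.
\end{equation}

Suppose that $E_t$ is given. The set $E_t\cup|Z_{t+1}|$ has perimeter at most $\alpha+4\pi$, and its volume exceeds that of $E_t$ by less than $2$. Since $|Z_{t+1}|$ is a union of solid tetrahedra and segments, the perimeter of its $\epsilon$-neighbourhood tends to $\Per(|Z_{t+1}|)$ as $\epsilon\to0$. Let $E^+$ be the union of $E_t$ and this neighbourhood. By (\ref{eq:sub}) and semicontinuity, for small $\epsilon$ we have $\Per(E^+)\le2\alpha$ and $\vol(E^+\setminus E_t)\le3$.

We apply Lemma \ref{lem:barrier} to $E^+$ and $|Z_{t+1}|$. If $U$ has infinite volume, we finish our sequence with the sets $E_t\cup F_j$. Otherwise Lemma \ref{lem:wrap} gives a bounded set $E'$ with $|Z_{t+1}|\subset E'\subset U$ and $\Per(E')\le\alpha$. Let $E_{t+1}$ have least perimeter among the sets between $E_t\cup|Z_{t+1}|$ and $E_t\cup E'$. Then $\Per(E_{t+1})\le\alpha$ by (\ref{eq:tight}). If $|Z_{t+1}|\subset E\subset E_{t+1}$, then
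\[ \Per(E)\ge\Per(E_t\cup E)\ge\Per(E_{t+1}).\]
Together with (\ref{eq:sub}), this gives (\ref{eq:tight}) for $t+1$.

Finally, the sets $(E_t\cup F_j)\cap E_{t+1}$ have perimeter at most $4\alpha$ and increase to $E_{t+1}$. The first of them lies in $E^+$. We insert finitely many of them between $E_t$ and $E_{t+1}$.
\end{proof}

\begin{corollary}\label{cor:order}
There exists a sequence $v_1,v_2,\dots$ of distinct vertices of $N_0$ such that at most $ck$ edges leave any initial segment. The sequence is infinite, or else it contains every vertex whose cell lies in $C$.
\end{corollary}

\begin{proof}
Let $V(E)$ be the set of vertices whose cell has more than half of its volume in $E$. We apply the relative isoperimetric inequality to single cells and to unions of two adjacent cells; these have finitely many shapes. It shows that at most $c\Per(E)$ edges leave $V(E)$. For $E\subset E'$ it also shows that
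\[ |V(E')\setminus V(E)|\le c\bigl(\Per(E)+\vol(E'\setminus E)\bigr).\]
Furthermore $\vol(E)\le c(\Per(E)+|V(E)|)$ if $E$ has finite volume. Here the part of $E$ outside $N_0$ is estimated using the downward vertical unit field, which has divergence $2$. We now take the sets of Proposition \ref{prop:sweep} and list the vertices in order of appearance.
\end{proof}

\subsection{The far side of a surface}

For a finite set $V$ of vertices, let $S(V)$ be the frontier in $N_0$ of the union of their cells. This is a properly embedded normal surface. Suppose that $V$ misses $\Gamma$. Since $\Gamma$ carries $\pi_1N_0$, each component $S$ of $S(V)$ separates $N_0$. We call the side $B(S)$ which does not contain $\Gamma$ the \emph{far side} of $S$.

\begin{lemma}\label{lem:far}
The map $B(S)\to M_0$ is determined up to isomorphism by the map $S\to M_0$ and the co-orientation of $S$ towards $B(S)$. Moreover, $\pi_1B(S)$ and $\pi_1S$ have the same image in $G$.
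\end{lemma}

\begin{proof}
Let $N_S$ be the cover of $M_0$ corresponding to the image of $\pi_1S$. The surface $S$ lifts to $N_S$. The lift carries $\pi_1N_S$, so it separates. Let $B^*$ be the side picked out by the co-orientation.

We remove $B(S)$ from $N_0$ and glue in $B^*$. The result is a connected cover of $M_0$. It maps to $N_0$, by the identity on the old part and by $N_S\to N_0$ on $B^*$. This map is a covering to which $\Gamma$ lifts, so it has degree one. Thus $B(S)\cong B^*$.
\end{proof}

\begin{proposition}\label{prop:periodic}
If case (b) of Theorem \ref{thm:effective} does not hold, then the sequence of Corollary \ref{cor:order} has at most $nk^{ck}$ terms.
\end{proposition}

\begin{proof}
Consider a block $v_{s+1},v_{s+2},\dots$ of consecutive terms outside $\Gamma$, and put $V_j=\{v_{s+1},\dots,v_{s+j}\}$. The surface $S(V_j)$ consists of at most $ck$ normal discs. Its \emph{type} records how the discs are glued, their images in $M_0$, and for each disc both the side facing $V_j$ and the far side. The number $\tau$ of possible types is at most $k^{ck}$.

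Suppose that some block has $\tau+1$ terms. We show that (b) holds; since $\Gamma$ has at most $cn$ vertices, this proves the proposition. There exist $i<j\le i+\tau$ such that $S(V_i)$ and $S(V_j)$ have the same type.

We make these two surfaces disjoint by a normal isotopy, and we call the components of the region between them \emph{slabs}. The slabs contain $j-i$ vertices in total. Each slab has exactly one frontier component which separates it from $\Gamma$. We call this its \emph{entrance}, and the others its \emph{exits}. The far side of the entrance is the union of the slab and the far sides of its exits.

The slabs lie on the $V_j$-side of $S(V_j)$ and on the other side of $S(V_i)$. So the isomorphism of types matches exits bijectively with entrances. We draw an arrow from one slab to another for each exit of the first which is matched with the entrance of the second. Every slab receives exactly one arrow.

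We choose a component of this directed graph whose slabs contain a vertex. It consists of one directed cycle with finite trees growing out of it. By Lemma \ref{lem:far}, matched surfaces have isomorphic far sides. So for a slab off the cycle, the far side of the entrance has as many vertices as the slab and its descendants together. Let $S$ be the entrance of a slab on the cycle, and write $B=B(S)$. Going once around the cycle gives an embedding
\[ \varphi\colon B\to B\]
over $M_0$ whose image omits at least one cell and at most $\tau$ cells.

The map $\varphi$ has no periodic vertex, since a power which fixed a vertex would be the identity. So each edge crosses at most $ck$ of the surfaces $\varphi^m(S)$, and hence $\bigcap\varphi^m(B)=\emptyset$. It follows that $B$ is non-compact and that $B/\varphi$ is a cover of $M_0$ of degree at most $\tau$.

Let $L\subset H$ be the image of $\pi_1S$. By Lemma \ref{lem:far} it is also the image of $\pi_1B$. So the cover $B/\varphi$ has fundamental group $G_1=\langle L,t\rangle$, where $t$ induces $\varphi$ and $tLt^{-1}\subset L$. Intersection with the image of $S$ defines $\chi\colon G_1\to\Z$ with $\chi(L)=0$, $\chi(t)=1$ and $|\chi(g)|\le ck|g|$.

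Thus $G_1$ is an ascending HNN extension of the finitely generated group $L$. So one of $\pm\chi$ lies in the Bieri--Neumann--Strebel invariant. For 3-manifold groups this invariant is symmetric \cite{BNS87}, and so $\ker\chi=\bigcup t^{-m}Lt^m$ is finitely generated. Hence $\ker\chi=L$. Finally, $H$ has infinite index because $B$ is non-compact. Therefore $H\cap G_1=L$.
\end{proof}

In the next two lemmas the constants may also depend on $r$.

\begin{lemma}\label{lem:boundary}
Suppose that $H$ is non-elementary. For each $r$, at most $cn$ vertices of $N_0$ lie within distance $r$ of $\partial C$.
\end{lemma}

\begin{proof}
In its path metric $\partial C$ is a hyperbolic surface \cite{EM87}, and its area is at most $4\pi k$ \cite{Be67}. If $C$ is 2-dimensional we use its double, and the discs below become arcs.

We choose $\epsilon$, depending on $M$ and $r$, such that loops of length at most $2\epsilon$ based within distance $r$ of $N_0$ are null-homotopic in $N$. The part of $\partial C$ where its injectivity radius is at least $\epsilon$ is covered by $ck$ balls of radius $2\epsilon$.

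Any other point of $\partial C$ within $r$ of $N_0$ lies on a short essential simple loop in $\partial C$. By convexity and Dehn's Lemma, this loop bounds an essential disc in $C$ of diameter at most $2\epsilon$. The nearest-point projection of $\Gamma$ to $C$ has length at most $cn$ and carries $\pi_1C$, so it meets this disc. Hence these points are covered by $cn$ unit balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
If $H$ is elementary, then (a) is trivial. Otherwise let $\Gamma$ be the union of the generating loops, and suppose that (b) fails. By Corollary \ref{cor:order} and Proposition \ref{prop:periodic}, at most $nk^{ck}$ cells lie in $C$. By Lemma \ref{lem:boundary}, at most $cn$ other cells meet $C$. The last statement holds because $C=N$ when $H$ has finite index.
\end{proof}

\subsection{Convex hulls and cusps}

In this subsection we assume that case (b) does not hold. Let $\wt\Gamma\subset\HH^3$ be the preimage of $\Gamma$, which is connected. Let $\wt K$ be its closed convex hull, and put $K=H\backslash\wt K$. Every point of $\wt K$ is within a universal distance of a geodesic with both ends on $\wt\Gamma$.

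\begin{lemma}\label{lem:hull}
For each $r$, at most $n^2k^{ck}$ vertices of $N_0$ lie within distance $r$ of $K$. For all but $cn^2$ of them, the ball of radius $r$ about the vertex lies in $C$.
\end{lemma}

\begin{proof}
We may assume that $r$ exceeds the diameter of a cell. Suppose first that $H$ is non-elementary. At any vertex $x$ of $\Gamma$, the group $H$ is generated by loops of length at most $cn$. Projection to $C$ contracts exponentially with the distance, so the Margulis Lemma gives $d(x,C)\le cn$.

By thinness of quadrilaterals, $K$ lies in a bounded neighbourhood of the union of $C$ and the shortest segments from the vertices of $\Gamma$ to $C$. These segments have total length at most $cn^2$. The lemma now follows from Corollary \ref{cor:order}, Proposition \ref{prop:periodic} and Lemma \ref{lem:boundary}.

If $H$ is elementary, we use instead the segments to a vertex of $\Gamma$, the segments to the closed geodesic, or the rays to the parabolic fixed point. Each of these, and the closed geodesic itself, has length at most $cn$ near $N_0$. So there are at most $cn^2$ vertices altogether.
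\end{proof}

\begin{lemma}\label{lem:cusp}
There is a number $T\le n^2k^{ck}$ with the following property. Let $\mathfrak B$ be a closed horoball which covers a cusp of $M$ and meets $\wt K$, normalized to be the set of points of height at least $1$ in the upper half-space. Let $\Lambda$ be its stabilizer in $H$. Then:
\begin{enumerate}
\item $\Lambda$ is generated by translations of length at most $T$;
\item modulo $\Lambda$, any two points of $\wt K\cap\mathfrak B$ have horizontal distance at most $T$;
\item if $\Lambda$ is trivial, then $\wt K$ has height at most $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hull}, $\wt K\cap\partial\mathfrak B$ is covered by the $\Lambda$-orbits of $m\le n^2k^{ck}$ unit discs. Consider a vertical plane which separates two points of $\wt K\cap\mathfrak B$. It meets $\wt K\cap\mathfrak B$. It also meets $\wt\Gamma$, which is connected and has points on both sides. Since $\wt\Gamma$ misses $\operatorname{int}\mathfrak B$, the plane meets $\wt K\cap\partial\mathfrak B$ by convexity.

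So the projection of $\wt K\cap\mathfrak B$ to any horizontal line is an interval whose interior is covered by the projections of our discs. If $\Lambda$ is trivial, all these intervals have length at most $2m$. If $\Lambda$ is cyclic, we project along and across a generator. If $\Lambda\cong\Z^2$, we project to the line orthogonal to a shortest vector. In each case we obtain (1) and (2) with $T=cm$.

A geodesic with ends on $\wt\Gamma$ which reaches a large height $h$ crosses $\partial\mathfrak B$ in two points at distance at least $h$. So (3) follows from (2), after enlarging $c$.
\end{proof}

\section{The Membership Problem for 3-manifold groups}\label{section:membership}

\subsection{Certificates of non-membership}

We keep the notation of Section \ref{section:statement}. Let $\OO\subset\HH^3$ be the following $G$-invariant set. Its points of \emph{level} $0$ are the lifts of the vertices of $M_0$. In each boundary torus we choose one vertex. For $s\ge1$, the points of level $s$ lie at height $2^s$ above the lifts of these vertices, with horoballs normalized as in Lemma \ref{lem:cusp}.

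We fix $\delta\ge1$ such that $\HH^3$ satisfies the four-point inequality with error $2\delta$, and such that the midpoint $\mu$ of any segment $[a,b]$ satisfies
\begin{equation}\label{eq:mid}
d(x,\mu)\le\max\{d(x,a),d(x,b)\}-\tfrac12d(a,b)+\delta\quad\text{for all }x.
\end{equation}
We fix $D\ge\delta+2$ larger than twice the diameters of the cells, and so large that every point of a horoball is within $D$ of a point of $\OO$ on the nearest level. We put $R=20D$. If $a$ and $b$ are within $D$ of a convex set and $d(a,b)>R$, then their midpoint is within $\delta$ of that set.

Let $\RR$ be the graph on $\OO$ which joins distinct points at distance at most $R$. It contains the lifted 1-skeleton. A \emph{model} is a graph $Y$ with an immersion $Y\to G\backslash\RR$ which satisfies two local conditions. Let $y_-,y,y_+$ be a reduced path of two edges in $Y$, and let $p_-,p,p_+$ be a corresponding path in $\RR$.
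\begin{enumerate}
\item[(I)] If $d(p_-,p_+)\le R$, then the edge from $p_-$ to $p_+$ corresponds to an edge of $Y$ from $y_-$ to $y_+$.
\item[(II)] If $R<d(p_-,p_+)\le R+2\delta$, then there is a point $q\in\OO$ within $2D$ of the midpoint of $[p_-,p_+]$ such that $q=p$ or the segment $[p,q]$ corresponds to an edge of $Y$ at $y$.
\end{enumerate}
The proof of the next lemma is the usual contraction argument for the Rips complex.

\begin{lemma}\label{lem:model}
Suppose that a model has a vertex at which the loops $w_1,\dots,w_k$ lift to loops and the loop $z$ lifts to a path which is not closed. Then $z\notin\langle w_1,\dots,w_k\rangle$.
\end{lemma}

\begin{proof}
It suffices to show that a path in $Y$ is closed if the corresponding path $p_0,\dots,p_l$ in $\RR$ is closed. Let $p$ be an interior vertex farthest from $p_0$, with neighbours $p_\pm$ on the path. The four-point inequality gives $d(p_-,p_+)\le R+2\delta$.

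If $p_-=p_+$, we cancel two edges. If $0<d(p_-,p_+)\le R$, we delete $p$ using (I). Otherwise let $q$ be as in (II). Then $d(q,p_\pm)\le R$, and (\ref{eq:mid}) gives $d(p_0,q)\le d(p_0,p)-1$. Using (I) twice, we replace $p$ by $q$.

These moves preserve the endpoints of the path in $Y$, and each decreases $\sum_i(1+d(p_0,p_i))$ by at least $1$. So we arrive at the constant path.
\end{proof}

Conversely, suppose that an $H$-invariant subset of $\OO$ lies within $D$ of a convex set, and that every point of the convex set lies within $D+1$ of it. By (\ref{eq:mid}), the subset then spans a model in $H\backslash\RR$.

A model may have infinite parts in the cusps. To describe them, let $\Lambda$ be a non-trivial subgroup of a cusp group, generated by elements which move the points of level $d$ by at most $1$. Consider the points of $\OO$ of level at least $d$ above one vertex. We call the subgraph of $\Lambda\backslash\RR$ which they span a \emph{ray}. The $\Lambda$-orbit of these points is 2-dense in a vertical half-plane or in a horoball. So conditions (I) and (II) hold automatically at the vertices of a ray above level $d+2R$.

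\subsection{The hyperbolic case}

\begin{proposition}\label{prop:pspace}
The Membership Problem for $G$ is solvable in polynomial space.
\end{proposition}

\begin{proof}
By Savitch's Theorem \cite{Sa70} it suffices to recognize non-membership with a non-deterministic machine in polynomial space. The machine guesses a certificate one vertex at a time, beginning with the vertices on the input paths. A certificate is either a model as in Lemma \ref{lem:model}, or a finite cover of $M_0$ with the same lifting property.

Once all neighbours of a vertex have appeared, the machine checks the local conditions at that vertex and allows no further edges there. It forgets a vertex when that vertex and all its neighbours have been checked. A ray is guessed as a single item. An accepting run thus proves that $z\notin H=\langle w_1,\dots,w_k\rangle$.

We say that an ordering of the vertices of a graph has \emph{width} at most $w$ if, for every initial segment, at most $w$ vertices have a neighbour on the other side. Suppose that $z\notin H$. We need a certificate of polynomial width in which each vertex has boundedly many neighbours and a description of polynomial size.

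\smallskip
\noindent\emph{Step 1: virtual fibres.} Suppose that case (b) of Theorem \ref{thm:effective} holds. Since $\ker\chi$ has finite index in $H$, for large $m$ we have $z\notin H\cdot\chi^{-1}(m\Z)$. We choose $t\in G_1$ with $\chi(t)\ne0$ which acts trivially on the finite set $G/\chi^{-1}(m\Z)$. Then $\langle H,t\rangle$ has finite index, does not contain $z$, and has $k+1$ generators. By Corollary \ref{cor:order} the corresponding cover has an ordering of width at most $ck$. Moving the vertices of the input paths to the front adds at most $cn$.

\smallskip
\noindent\emph{Step 2: the model.} From now on we assume that (b) fails. Let $\Gamma$ be the union of the lifts of $w_1,\dots,w_k$ and $z$ at the base vertex of $N_0$. Let $K$ and $T$ be as in Lemmas \ref{lem:hull} and \ref{lem:cusp}. We choose $d$ such that $2^d$ is a sufficiently large constant multiple of $T$. Then $d$ is polynomial in $n$. Let $Y\subset H\backslash\RR$ be spanned by the following points:
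\begin{enumerate}
\item all points of level $0$ within $D$ of $K$;
\item for each $0<s<d$, a maximal 1-separated set of points of level $s$ within $D$ of $K$;
\item for each $H$-orbit of horoballs $\mathfrak B$ with $\Lambda\ne1$, one ray starting at level $d$, above a vertex close to $\wt K\cap\partial\mathfrak B$.
\end{enumerate}
By Lemma \ref{lem:cusp}, the part of $K$ above level $d-1$ lies within distance $2$ of the rays. The rays lie within distance $1$ of $K$, since for $\Lambda\ne1$ the set $\wt K$ contains the vertical ray above each of its points. So $Y$ is a model. It contains $\Gamma$, and hence it is a certificate.

Each vertex has boundedly many neighbours. Vertices of level at most $2R$ have bounded valence. At a higher vertex, the edges to a given neighbour are those elements of one coset of $\Lambda$ which give length at most $R$. By Lemma \ref{lem:cusp} this coset is described by polynomially many bits.

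We may assume that the matrices of $G$ and the points of $\OO$ have coordinates in a fixed number field, and that $e^\delta$ and $e^D$ are rational. Then the immersion property and conditions (I) and (II) can be checked at each vertex by exhaustive search in polynomial space.

\smallskip
\noindent\emph{Step 3: the ordering.} We call a vertex of $Y$ of level $0$ \emph{regular} if the ball of radius $D$ about it lies in $C$, and \emph{exceptional} otherwise. We also count the vertices of $\Gamma$ as exceptional. By Lemma \ref{lem:hull} there are at most $cn^2$ exceptional vertices. We list them first. We then list the regular vertices in the order of Corollary \ref{cor:order}.

A vertex $y$ of level $s>0$ is close to a geodesic with ends on $\wt\Gamma$. Following this geodesic downwards, we find a vertex $a(y)\in Y$ of level $0$ near the horosphere, at horizontal distance at most $c2^s$ from $y$. We insert $y$ after $a(y)$ and before the next vertex of level $0$. For $y$ of level $0$ we put $a(y)=y$.

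Consider an initial segment. It contains the regular vertices among $v_1,\dots,v_j$, for some $j\ge0$. We call a vertex of $N_0$ \emph{marked} if it is exceptional, or lies on an edge leaving $\{v_1,\dots,v_j\}$, or is the last vertex of level $0$ in the segment. There are at most $cn^2$ marked vertices.

Suppose that $y$ has level $s$ and has a neighbour $y'$ on the other side. We join $a(y)$ to $a(y')$ by an edge path in $N_0$ of length at most $c2^s$, which stays near the horosphere if $s>0$. This path contains a marked vertex. Indeed, the neighbours in $N_0$ of a regular vertex lie in $Y$. So a path with no exceptional vertex consists of regular vertices, and then it either crosses the cut or contains the last vertex of level $0$.

By the 1-separation, each marked vertex accounts for boundedly many $y$ on each level. So the width is at most $cn^2d$.
\end{proof}

\subsection{Intersections with peripheral subgroups}

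We now also allow groups $F\times\Z$, where $F$ is free of finite rank, with peripheral subgroups of the form $\langle\gamma\rangle\times\Z$. We fix a Euclidean norm on each peripheral subgroup.

\begin{lemma}\label{lem:peripheral}
Let $G$ be the fundamental group of a hyperbolic 3-manifold, or let $G=F\times\Z$. Let $P$ be a peripheral subgroup. Suppose that $H$ is given by $k$ generators, and that these and $g\in G$ have total length at most $n$. Then $P\cap H$ is generated by elements of norm at most $n^{ck}$. If $P\cap Hg$ is non-empty, then it contains an element of norm at most $n^{ck}$. Furthermore, the Membership Problem for $F\times\Z$ is solvable in polynomial time.
\end{lemma}

\begin{proof}
Suppose that $G$ is hyperbolic and that case (b) fails. We may take the base vertex $o$ on the horosphere fixed by $P$. Let $\Gamma$ consist of the lifts of the generators and of $g$. If $p\in P\cap Hg$, then both $o$ and $po$ lie in $\wt\Gamma$. The bounds now follow from Lemma \ref{lem:cusp}.

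In case (b), $H$ is a union of at most $k^{ck}$ cosets $(\ker\chi)h$ with $|h|\le nk^{ck}$. The condition $p(hg)^{-1}\in G_1$ confines $p$ to a coset of a sublattice of $P$ of index at most $k^{ck}$. On this coset, $\chi(p(hg)^{-1})=0$ is one linear equation with coefficients at most $nk^{ck}$. This gives the bounds.

Now let $G=F\times\Z$, and let $\bar H$ and $\bar g$ be the projections to $F$. The Stallings graph of $\bar H$, with the path $\bar g$ attached, has at most $cn$ edges. So the set of $a\in\Z$ with $\gamma^a\in\bar H\bar g$ is empty or of the form $a_0+a_1\Z$ with $|a_i|\le cn$.

A spanning tree gives a basis of $H_1(\bar H)\cong\Z^r$, where $r\le k$. In this basis the class $[u]$ of $u\in\bar H$ has coordinates at most $c|u|$. The generators of $H$ define linear maps $\lambda\colon\Z^k\to\Z^r$ and $\beta\colon\Z^k\to\Z$, where $\beta$ records the $\Z$-coordinate. Since abelianization is right exact, $(u,m)\in H$ if and only if $u\in\bar H$ and the system
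\[ \lambda(x)=[u],\qquad\beta(x)=m\]
has an integer solution. This can be tested in polynomial time. If $|u|\le cn$, then Cramer's rule gives a solution of the first equation, and generators of $\ker\lambda$, of size at most $n^{ck}$. The bounds follow.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The hyperbolic case is Proposition \ref{prop:pspace}. In general, we may replace $\pi$ by a finitely generated group containing it. We may also replace it by a subgroup $\pi'$ of finite index. Indeed, Schreier generators and coset representatives for $H\cap\pi'$ in $H$ have total length at most $cn$.

As in \cite{FW16}, we pass to an orientable cover and double along the boundary. By geometrization and residual finiteness (see \cite{AFW15}), a further finite cover splits along spheres and tori as a graph of groups of the following kind. Each vertex group is trivial or is as in Lemma \ref{lem:peripheral}. Each edge group is trivial or is peripheral in both adjacent vertex groups. Here we cut circle bundles and torus bundles along a torus. After subdividing, we may assume that the graph has an edge and has no loops.

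We use one base point for each edge. The input then gives a finite graph $\Delta$ with at most $cn$ states and arrows. Each state lies over an edge $e$. Each arrow belongs to a vertex $v$, joins states over edges at $v$, and is labelled by an element of the vertex group $G_v$. The graph $\Delta$ consists of the loops $w_i$ at a state $x_0$ and the path $z$ from $x_0$ to a state $x_1$. Arrows may be traversed backwards. So $z\in H$ if and only if some path from $x_0$ to $x_1$ has trivial label.

For states $x,y$ over the same edge $e$ we maintain a subset $L(x,y)$ of the edge group $G_e$, consisting of labels of paths from $x$ to $y$. It is empty or a coset of the subgroup $L(x,x)$. Initially $L(x,x)=\{1\}$ and all other sets are empty. We store a shortest element of each non-empty $L(x,y)$ and a reduced basis of each $L(x,x)$, and we regard the stored elements as extra arrows.

To \emph{update} at $v$, we form the graph $\Delta_v$ consisting of the arrows belonging to $v$ and the extra arrows over the edges at $v$. For $x,y$ over such an edge $e$, we replace $L(x,y)$ by the set of all elements of $G_e$ which label a path from $x$ to $y$ in $\Delta_v$. We repeat this until no update changes anything. This happens eventually, since the edge groups are finitely generated and abelian.

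We claim that at the end $z\in H$ if and only if $1\in L(x_0,x_1)$. One direction is clear. For the other, we lift a path with trivial label to a closed walk in the Bass--Serre tree, starting at the midpoint of an edge. Consider a vertex of the walk farthest from the start, and a maximal subpath which visits no other vertex. This subpath begins and ends on the same edge of the tree. Its label therefore lies in an edge group, and hence in the corresponding set $L(x,y)$. We replace the subpath by extra arrows, and conclude by induction on the number of original arrows.

It remains to bound the space. Suppose that the stored elements have norm at most $\ell\ge n$. The labels of the paths from $x$ to $y$ in $\Delta_v$, if there are any, form a coset $H_xg\subset G_v$. Here $H_x$ has at most $cn^2$ generators, and these and $g$ have total length at most $n^c\ell$. By Lemma \ref{lem:peripheral} the new stored elements have norm at most $\ell^{cn^2}$. We find them by testing every element of $G_e$ up to that norm. By Proposition \ref{prop:pspace} and Lemma \ref{lem:peripheral}, this takes space polynomial in $\ell^{cn^2}$.

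We call an update \emph{essential} if it makes some $L(x,y)$ non-empty or raises the rank of some $L(x,x)$. There are at most $cn^2$ essential updates. Any other update only enlarges lattices by finite index, and so does not increase the stored norms. Thus throughout the computation
\[ \log\ell\le(cn^2)^{cn^2}\log n,\]
and the space used is at most $2^{2^{p(n)}}$ for a polynomial $p$.
\end{proof}

\section{Remarks and open questions}\label{section:questions}

Friedl and Wilton ask in \cite{FW16} whether the Membership Problem can be solved without the Virtually Compact Special Theorem. The methods of \cite{KMW17} offer one way around it, and our proof does not use it either. The Tameness Theorem enters our argument in Lemma \ref{lem:wrap}.

We have proved upper bounds only. The doubly exponential bound arises in the last step, where the norms of the elements in the edge groups may be raised to a power at each essential update.

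\begin{question}
Is the Membership Problem solvable in polynomial space for every 3-manifold group?
\end{question}

The algorithm of \cite{FW16} also takes the group as input, whereas our constants depend on the manifold.

\begin{question}
Is the Membership Problem elementary recursive when a triangulation of the manifold is part of the input?
\end{question}

Finally, the factor $k^{ck}$ in Theorem \ref{thm:effective} comes from counting all normal surfaces with at most $ck$ discs.

\begin{question}
What is the true dependence on $k$ in Theorem \ref{thm:effective}?
\end{question}

\end{document}
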